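\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Stability of the uncertainty principle for mixed states]{Dimension-free stability of the entropic uncertainty principle for mixed states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frank and Lieb bounded the sum of the position and momentum entropies of a density matrix from below by its von Neumann entropy. We replace their bound by the optimal function of the von Neumann entropy plus a multiple of the squared distance to the optimizers, which are thermal Gaussian states. The multiple depends only on the entropy per degree of freedom and not on the dimension. When the distance is measured through the two densities, we also find the best constant in the limit of small distance.
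\end{abstract}

\maketitle

\section{Introduction}

A quantum state assigns one probability density to position and another to momentum, and the two cannot both be concentrated. There are two basic lower bounds on the sum of their entropies. The first is a constant. It goes back to Hirschman \cite{Hi}, and its sharp value, attained by pure Gaussian states, is due to Beckner \cite{Be} and to Bia{\l}ynicki-Birula and Mycielski \cite{BiMy}. The second is the von Neumann entropy of the state. It was conjectured by Rumin \cite{Ru} and proved by Frank and Lieb \cite{FrLi}, and it becomes exact at infinite temperature.

The second bound has versions with a quantum memory \cite{BCCRR,FrLi2}, with several linear functions of position and momentum \cite{DPTr}, and, in finite dimensions, with weights on the three entropies \cite{RoSc}. On $\R^d$, however, each of the two bounds is tight at only one end of the temperature scale; see the comparisons in \cite{FlHaMu,RaKoTo}. For the Wehrl entropy, by contrast, De Palma \cite{DP} found the minimum at every value of the von Neumann entropy.

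Here we show that, at every finite and positive value of the von Neumann entropy, thermal Gaussian states minimize the sum of the two classical entropies, and that every state which nearly minimizes it is close to one of them. The second statement is the point of the paper. Our estimate is quadratic in the distance and uniform in the dimension, and it needs no hypothesis on the densities beyond that of \cite{FrLi}. It is an analogue, for mixed states, of the dimension-free stability of the logarithmic Sobolev inequality proved by Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL}.

The bound without remainder comes from the doubling argument of Lieb \cite{Li}, Carlen \cite{Ca}, and Geng and Nair \cite{GeNa}. For the remainder we follow the plan of \cite{BiEg,DEFFL}: a spectral gap gives a local estimate, and a flow makes it global. Our flow is a continuous measurement of position \cite{Bel} with added noise, which acts on the position density as Eldan's stochastic localization \cite{El}. The main difficulty is that entropy has no second order expansion in a Hilbert--Schmidt neighborhood, since a small perturbation may be large on a small set. We show that near-minimizers do not concentrate in this way, by stopping the measurement at a suitable random time.

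%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The optimal bound and its stability}

A \emph{state} is an operator $\gamma=\sum_j|\psi_j\rangle\langle\psi_j|$ of trace one on $L^2(\R^d)$. Its densities are
$$
\rho_\gamma=\sum_j|\psi_j|^2\,,\qquad \hat\rho_\gamma=\sum_j|\hat\psi_j|^2\,,\qquad
\text{where}\quad \hat\psi(p)=(2\pi)^{-d/2}\int e^{-ip\cdot x}\psi(x)\,dx\,.
$$
We call $\gamma$ \emph{admissible} if $\rho_\gamma\ln_+\rho_\gamma$ and $\hat\rho_\gamma\ln_+\hat\rho_\gamma$ are integrable. With $h(\rho)=-\int\rho\ln\rho$ we then put
$$
H(\gamma)=h(\rho_\gamma)+h(\hat\rho_\gamma)\in(-\infty,\infty]\,,\qquad S(\gamma)=-\tr\gamma\ln\gamma\,.
$$
In this normalization the theorem of Frank and Lieb \cite{FrLi} says that admissible states satisfy
\begin{equation}\label{eq:fl}
H(\gamma)\geq S(\gamma)+d\ln(2\pi)\,.
\end{equation}

Let $X$ be multiplication by $x$ and let $P=-i\nabla$. For $\nu>1/2$ we define $r>0$ and $T,\theta\in(0,1)$ by
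$$
T=\tanh r=\frac1{2\nu}\,,\qquad \theta=\frac Tr\,.
$$
The thermal state $\omega_\nu$ is the state proportional to $e^{-r(|X|^2+|P|^2)}$. Both of its densities are centered Gaussians with covariance $\nu I$, and
$$
H(\omega_\nu)=d\ln(2\pi e\nu)\,,\qquad S(\omega_\nu)=d\,g(\nu)\,,\qquad g(\nu)=\int_{\nu-1/2}^{\nu+1/2}\ln(et)\,dt\,.
$$
The function $g$ is an increasing bijection from $[1/2,\infty)$ to $[0,\infty)$. Both $H$ and $S$ are invariant under the unitary maps
\begin{equation}\label{eq:sym}
\psi\mapsto|\det A|^{1/2}e^{ip_0\cdot x}\,\psi(A(x-x_0))\,,\qquad A\in GL(d,\R)\,,\quad x_0,p_0\in\R^d\,.
\end{equation}
Let $\cM_\nu$ be the orbit of $\omega_\nu$ under these maps. Writing $\|\cdot\|_q$ for Schatten norms, we set
$$
\dist(\gamma,\cM_\nu)=\inf_{\omega\in\cM_\nu}\|\sqrt\gamma-\sqrt\omega\|_2\,.
$$

\begin{theorem}\label{main}
For every $\nu>1/2$ there is a constant $c(\nu)>0$ such that, in every dimension $d$, every admissible state with $S(\gamma)=d\,g(\nu)$ satisfies
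\begin{equation}\label{eq:main}
H(\gamma)\geq d\ln(2\pi e\nu)+c(\nu)\,\dist(\gamma,\cM_\nu)^2\,.
\end{equation}
\end{theorem}

\noindent\emph{Remarks.}
(1) The theorem applies to every admissible state with $0<S(\gamma)<\infty$. The first term on the right side is attained precisely on $\cM_\nu$.\\
(2) That term exceeds Beckner's bound $d\ln(\pi e)$, and it exceeds the right side of \eqref{eq:fl} by
$$
d\,\big(\ln(e\nu)-g(\nu)\big)=-d\int_0^{1/2}\ln(1-t^2/\nu^2)\,dt\geq\frac d{24\nu^2}\,.
$$
(3) Since $\|\gamma-\omega\|_1\leq2\|\sqrt\gamma-\sqrt\omega\|_2$, the remainder also controls the squared trace distance.\\
(4) No improvement in terms of $S(\gamma)$ alone is possible for all the unitary operators considered in \cite{FrLi}. For the Fourier transform on $\mathbb Z/N\mathbb Z$, every state that is diagonal in one of the two bases gives equality there.

\medskip

We deduce Theorem \ref{main} from a theorem in which the entropy is not prescribed. Fix $\nu>1/2$ and define the \emph{deficit}
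$$
\delta(\gamma)=H(\gamma)-d\ln(2\pi e\nu)-\theta\,\big(S(\gamma)-d\,g(\nu)\big)\,.
$$
If $H(\gamma)=\infty$ we put $\delta(\gamma)=\infty$; otherwise $S(\gamma)$ is finite by \eqref{eq:fl}. We also use a distance which involves only the densities,
$$
\Delta(\gamma,\omega)^2=\int\big(\sqrt{\rho_\gamma}-\sqrt{\rho_\omega}\big)^2dx+\int\big(\sqrt{\hat\rho_\gamma}-\sqrt{\hat\rho_\omega}\big)^2dp\,,\qquad
\Delta(\gamma)=\inf_{\omega\in\cM_\nu}\Delta(\gamma,\omega)\,.
$$
Finally, let
\begin{equation}\label{eq:lambda}
\lambda=\max\Big\{1-\frac{2T^2}3\,,\ \frac{1+T^2}4+\frac{3(1-T^2)^2}{4\theta}\Big\}\,,\qquad \Lambda=\frac2\lambda-2\,.
\end{equation}
The series $1/\theta=\sum_{k\geq0}T^{2k}/(2k+1)$ shows that
\begin{equation}\label{eq:theta}
1-T^2\leq\theta\,(1-2T^2/3)\,.
\end{equation}
Hence $\lambda\leq1-T^2/2$ and $\Lambda>T^2$.

\begin{theorem}\label{main2}
Let $\nu>1/2$.
\begin{enumerate}
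\item[(a)] There is $c(\nu)>0$ such that $\delta(\gamma)\geq c(\nu)\dist(\gamma,\cM_\nu)^2$ for all $d$ and all admissible $\gamma$.
\item[(b)] For every $\Lambda'<\Lambda$ there is $\Delta_0>0$, depending only on $\nu$ and $\Lambda'$, such that
$$
\delta(\gamma)\geq\Lambda'\,\Delta(\gamma)^2
$$
for all $d$ and all admissible $\gamma$ with $\Delta(\gamma)\leq\Delta_0$. For $\Lambda'>\Lambda$ this fails in every dimension.
\end{enumerate}
\end{theorem}

Two \textbf{examples} show what can be expected of the remainder.
\begin{enumerate}
\item Let $d=2$ and $\gamma=\omega_{\nu_1}\otimes\omega_{\nu_2}$, where $g(\nu_1)+g(\nu_2)=2g(\nu)$ and $\nu_j\to\nu$. Put $z=\sum_j(\nu_j-\nu)^2/(\nu^2-1/4)$. Then $\delta(\gamma)\sim(\theta-1+T^2)z/2$ and $\|\sqrt\gamma-\sqrt{\omega_\nu}\|_2^2\sim z/4$. The perturbation commutes with $\omega_\nu$ and is therefore normal to the orbit. Thus the exponent $2$ in \eqref{eq:main} cannot be lowered, and
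$$
c(\nu)\leq2(\theta-1+T^2)\leq2\theta T^2\,.
$$
In particular, $c(\nu)$ must tend to zero both as $\nu\to1/2$ and as $\nu\to\infty$.
\smallskip
\item Let $d=1$ and let $\gamma$ be the equal mixture of $\omega_\nu$ and a distant translate. Then $\delta(\gamma)\leq\ln2$, while the product of the two variances is arbitrarily large, and so is the relative entropy of $\gamma$ with respect to any element of $\cM_\nu$. Hence the squared distance cannot be replaced by a relative entropy.
\end{enumerate}

By part (b) and \eqref{eq:state} below, one may take $c(\nu)=\theta T^2/6$ in a neighborhood of $\cM_\nu$ whose size does not depend on $d$. By the first example, this is optimal up to a factor $12$ at all temperatures. The global constant given by our proof is computable but much smaller. We have not been able to decide whether a universal multiple of $\theta T^2$ works globally, and we obtain no remainder at the endpoint $\nu=1/2$.

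%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{main2}}

Throughout, $\nu$ is fixed and $C$ denotes constants that depend only on $\nu$. We often represent a state by $\Psi=(\psi_j)\in L^2(\R^d;\ell^2)$, so that $\rho_\gamma=|\Psi|^2$ and $\hat\rho_\gamma=|\hat\Psi|^2$. Except in Step 4 at the end of the proof, \emph{all states have finite energy}
$$
\cE(\gamma)=\tr\gamma\,(|X|^2+|P|^2)\,.
$$
In a fixed dimension, each of the three entropies is then bounded in absolute value by a multiple of $1+\cE$. The sets $\{\cE\leq M\}$ are compact in trace norm, and $S$ is continuous on them \cite{Ho}. So is $H$: on such a set $|\Psi|$ and $|\hat\Psi|$ are bounded in $H^1$ and the second moments are bounded, which makes the functions $\rho\ln\rho$ uniformly integrable and tight.

We write $D(\gamma\|\sigma)=\tr\gamma(\ln\gamma-\ln\sigma)$ for the relative entropy, and likewise for densities. We use its monotonicity, the Gibbs variational principle
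$$
D(\gamma\|\sigma)\geq\tr\gamma W-\ln\tr e^{\ln\sigma+W}
$$
for bounded self-adjoint $W$, and the fact that $\|\sqrt\gamma-\sqrt\sigma\|_2^2$ is at most $D(\gamma\|\sigma)$ and at most $\|\gamma-\sigma\|_1$; see \cite{OhPe,CaLi}.

Two identities for the deficit will be needed. Since $-\theta\ln\omega_\nu=(|X|^2+|P|^2)/(2\nu)$ up to an additive constant, we have, for every $\omega\in\cM_\nu$,
\begin{equation}\label{eq:rel}
\delta(\gamma)=\theta D(\gamma\|\omega)-D(\rho_\gamma\|\rho_\omega)-D(\hat\rho_\gamma\|\hat\rho_\omega)\,.
\end{equation}
For a mixture $\sigma=(1-m)\sigma_0+m\sigma_1$ we have
\begin{equation}\label{eq:mix}
\delta(\sigma)=(1-m)\delta(\sigma_0)+m\delta(\sigma_1)+\chi_X+\chi_P-\theta\chi\,.
\end{equation}
Here $\chi=(1-m)D(\sigma_0\|\sigma)+mD(\sigma_1\|\sigma)$, and $\chi_X$ and $\chi_P$ are the same expression for the position and momentum densities. All three lie between $0$ and $\eta(m)=-m\ln m-(1-m)\ln(1-m)$.

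The first lemma is due to Frenkel \cite{Fre}; see \cite{HiTo} for this form and \cite{Je} for infinite dimensions.

\begin{lemma}[Frenkel's formula]\label{frenkel}
For states $\gamma$ and $\sigma$,
$$
D(\gamma\|\sigma)=\int_1^\infty\Big(\frac{\tr(\gamma-t\sigma)_+}{t}+\frac{\tr(\sigma-t\gamma)_+}{t^2}\Big)\,dt\,.
$$
\end{lemma}

For trace class $A\geq0$ and bounded self-adjoint $W$ let
$$
\langle W,W\rangle_A=\int_0^1\tr A^sWA^{1-s}W\,ds\,.
$$

\begin{lemma}[Duhamel two-point function]\label{duhamel}
If $\sigma$ is a state with trivial kernel, then
\begin{equation}\label{eq:taylor}
\tr e^{\ln\sigma+W}\leq1+\tr\sigma W+\tfrac12\langle W,W\rangle_\sigma+(e^{\|W\|}-1)\tr\sigma W^2\,.
\end{equation}
If $0\leq A\leq B$ are trace class, then
\begin{equation}\label{eq:compare}
0\leq\langle W,W\rangle_B-\langle W,W\rangle_A\leq2\int_0^1\big(\|W\|^2\tr(B-A)\big)^s\big(\tr BW^2\big)^{1-s}\,ds\,.
\end{equation}
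\end{lemma}

\begin{proof}
The Lieb--Thirring trace inequality \cite{LiTh} gives $\|A^{s/2}|W|^s\|_{2/s}\leq(\tr AW^2)^{s/2}$ for $0<s\leq1$. By H\"older's inequality it follows that, for $s,t\geq0$ with $s+t\leq1$,
\begin{equation}\label{eq:interp}
\|A^{s/2}WA^{t/2}\|_{2/(s+t)}\leq\|W\|^{1-s-t}\,(\tr AW^2)^{(s+t)/2}\,.
\end{equation}
The terms of order $0$, $1$, $2$ in the Dyson series of $\tr e^{\ln\sigma+W}$ are the first three terms in \eqref{eq:taylor}. The term of order $n\geq3$ is $1/n!$ times an average of traces $\tr\prod_{i=1}^n\sigma^{s_i/2}W\sigma^{s_{i+1}/2}$ with $\sum_{i=1}^n s_i=1$ and $s_{n+1}=s_1$. By \eqref{eq:interp}, each of these traces is bounded by $\|W\|^{n-2}\tr\sigma W^2$. This proves \eqref{eq:taylor}.

The difference in \eqref{eq:compare} is the integral of
$$
\tr(B^s-A^s)WB^{1-s}W+\tr(B^{1-s}-A^{1-s})WA^sW\,,
$$
and both terms are non-negative by operator monotonicity. For the upper bound we use H\"older's inequality, the estimate $\|B^s-A^s\|_{1/s}\leq\|B-A\|_1^s$ of \cite{BiKoSo}, and the bound $\|WA^sW\|_{1/s}\leq\|W\|^{2-2s}(\tr AW^2)^s$ from \eqref{eq:interp}, together with its analogue for $B$.
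\end{proof}

The next lemma refines the additivity of entropic uncertainty relations, which, without the term $S$, was proved in \cite{Sc}.

\begin{lemma}[Conditioning]\label{chain}
Let $\gamma$ be a state on $L^2(\R^d\times\R^d)$. Let $\gamma_2^x$ be the state of the second factor given the outcome $x$ of a measurement of $X_1$, and let $\gamma_1^p$ be the state of the first factor given the outcome $p$ of a measurement of $P_2$. Then
$$
\delta(\gamma)\geq\E\,\delta(\gamma_2^x)+\E\,\delta(\gamma_1^p)\,.
$$
\end{lemma}

\begin{proof}
The conditional states satisfy $\E\,\cE(\gamma_2^x)+\E\,\cE(\gamma_1^p)=\cE(\gamma)$, so all averaged entropies below are finite. Let $\tilde\Psi(x,p)$ be the Fourier transform of $\Psi$ in the second variable. Then $q=|\tilde\Psi|^2$ is the joint density of $(X_1,P_2)$. Let $q_1,q_2$ be its marginals and $I=D(q\|q_1\otimes q_2)$. The classical chain rule gives
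\begin{align*}
\E\,H(\gamma_2^x)&=h(\rho_\gamma)-h(q_1)+h(q_2)-I\,,\\
\E\,H(\gamma_1^p)&=h(\hat\rho_\gamma)-h(q_2)+h(q_1)-I\,,
\end{align*}
so that $H(\gamma)=\E\,H(\gamma_2^x)+\E\,H(\gamma_1^p)+2I$.

On $\ell^2$ consider the rank one operators $R(x,p)=|\tilde\Psi(x,p)\rangle\langle\tilde\Psi(x,p)|$ and put
$$
R_0=\iint R\,dx\,dp\,,\qquad R_1(x)=\frac1{q_1(x)}\int R\,dp\,,\qquad R_2(p)=\frac1{q_2(p)}\int R\,dx\,.
$$
These have the same non-zero eigenvalues as $\gamma$, $\gamma_2^x$ and $\gamma_1^p$, respectively. Relative entropy decreases when the variable $p$ is integrated out, that is,
$$
D(R_1(x)\|R_0)\leq\int D\big(q_1(x)^{-1}R(x,p)\,\big\|\,q_2(p)R_2(p)\big)\,dp\,.
$$
Integrating against $q_1$ we obtain $S(\gamma)-\E\,S(\gamma_2^x)\leq I+\E\,S(\gamma_1^p)$. Hence the two sides of the asserted inequality differ by at least $(2-\theta)I\geq0$.
\end{proof}

\begin{lemma}[Positivity]\label{pos}
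$\delta(\gamma)\geq0$.
\end{lemma}

\begin{proof}
By \eqref{eq:fl}, $\delta$ is bounded below in each dimension. Hence, for $\mu>0$, the functional $F=\delta+\mu\cE$ has a minimizer $\gamma$. Since $\delta$ is invariant under \eqref{eq:sym}, every minimizer has mean position and mean momentum zero.

We apply Lemma \ref{chain} to $\gamma\otimes\gamma$ in the coordinates
$$
X_1=X\cos\alpha+X'\sin\alpha\,,\qquad X_2=-X\sin\alpha+X'\cos\alpha\,.
$$
The rotation preserves $\delta$ and $\cE$, and so $2\min F\geq\E\,F(\gamma_2^x)+\E\,F(\gamma_1^p)$. Almost every conditional state is therefore a minimizer, whence $\E[X_2|X_1]=0$ and $\E[P_1|P_2]=0$. Since $\partial_\alpha X_1=X_2$ and $\partial_\alpha P_2=-P_1$, the characteristic functions of $X_1$ and $P_2$ do not depend on $\alpha$. In particular, $(X+X')/\sqrt2$ has the same law as $X$. By the central limit theorem $\rho_\gamma$ is Gaussian, and the same holds for $\hat\rho_\gamma$.

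After a linear change of variables, which preserves $\delta$, both covariance matrices are equal to one diagonal matrix. Its entries satisfy $\nu_j\geq1/2$ by Heisenberg's inequality. Entropy is subadditive and thermal states maximize it at given energy, so $S(\gamma)\leq\sum_jg(\nu_j)$. Thus $\delta(\gamma)\geq\sum_j(f(\nu_j)-f(\nu))$ with $f=\ln-\theta g$. At the point $t=\frac12\coth s$ we have $tf'(t)=1-\theta s\coth s$, which shows that $f$ is minimal at $\nu$. Hence $\min F\geq0$, and we let $\mu\to0$.
\end{proof}

We now introduce the flow. Given $\gamma$, let $\xi$ be a random vector with density $\rho_\gamma$ and let $B_t$ be an independent Brownian motion in $\R^d$. Let $Y_t=t\xi+B_t$, let $(\cF_t)$ be the filtration of $Y$, and put $\ell_t(x)=e^{Y_t\cdot x-t|x|^2/2}$. We define a random state $\gamma_t$ by its kernel,
\begin{equation}\label{eq:flow}
\gamma_t(x,x')=\frac{\sqrt{\ell_t(x)}\,\gamma(x,x')\,\sqrt{\ell_t(x')}}{\int\ell_t\,\rho_\gamma}\ e^{-(\nu^2-1/4)\,t\,|x-x'|^2/2}\,.
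\end{equation}
The last factor is an average over Gaussian momentum shifts of variance $(\nu^2-1/4)t$. By Bayes' rule, $\rho_{\gamma_t}$ is the conditional density of $\xi$ given $\cF_t$.

\begin{lemma}[Continuous measurement]\label{flow}
Almost surely, $t\mapsto\gamma_t$ is continuous in trace norm on $[0,\infty)$. As $t\to\infty$, $\Delta(\gamma_t)\to0$ in probability. For every stopping time $\tau>0$,
\begin{equation}\label{eq:stop}
\E\big[\delta(\gamma_\tau);\,\tau<\infty\big]\leq\delta(\gamma)\,.
\end{equation}
\end{lemma}

\begin{proof}
For $t>0$, the function $\sqrt{\ell_t}$ and its gradient are bounded, locally uniformly in $t$. Hence $\gamma_t$ is continuous on $(0,\infty)$ with locally bounded energy, and $\delta(\gamma_t)$ is continuous there. On $\cF_1$ the law of $Y$ is equivalent to Wiener measure. Under the latter, $\int\ell_t\rho_\gamma$ is a martingale with mean one, and so it tends to one almost surely as $t\to0$. Since $\ell_t\to1$ pointwise, $\sqrt{\ell_t}\,\Psi\to\Psi$ in $L^2$. This gives continuity at $t=0$.

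Let $w_t^2$ be the centered Gaussian density with covariance $t^{-1}I$, and let $y=Y_t/t$. Before the momentum shifts are applied, $\gamma_t$ is represented, up to normalization, by $\Psi_y(x)=w_t(x-y)\Psi(x)$, and $y$ has density $\|\Psi_y\|^2$. The function $\Psi_y'(x)=w_t(x-y)\Psi(y)$ represents a pure Gaussian state with variances $1/t$ and $t/4$, which the momentum shifts turn into an element of $\cM_\nu$. As $t\to\infty$,
$$
\E\,\frac{\|\Psi_y-\Psi_y'\|^2}{\|\Psi_y\|^2}=\int w_t(z)^2\,\|\Psi(\cdot+z)-\Psi\|^2\,dz\to0\,.
$$
Thus the trace distance from $\gamma_t$ to $\cM_\nu$, and with it $\Delta(\gamma_t)$, tends to zero in probability.

Let $\omega\in\cM_\nu$ be the centered state with variances $1/t$ and $\nu^2t$. Its kernel is proportional to $\exp(-t|z+z'|^2/8-\nu^2t|z-z'|^2/2)$. We write $\gamma\otimes\omega$ in the coordinates $(x_1,x_2)=(x+z,x)$. Its deficit is $\delta(\gamma)$, and $X_1$ has the law of $Y_t/t$. Given $X_1=y$, the second factor has kernel proportional to $\gamma(x,x')\,\omega(y-x,y-x')$, which is \eqref{eq:flow}. Lemmas \ref{chain} and \ref{pos} therefore give $\E\,\delta(\gamma_t)\leq\delta(\gamma)$. Conditionally on $\cF_t$, the process $(\gamma_{t+s})_{s\geq0}$ is the flow started from $\gamma_t$. Hence $\delta(\gamma_t)$ is a non-negative supermartingale. Optional stopping at $2^{-n}\lceil2^n\tau\rceil$ and Fatou's lemma yield \eqref{eq:stop}.
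\end{proof}

The next two lemmas are the core of the proof. The first says that a rare component of a mixture with small deficit can seldom be recognized from the position.

\begin{lemma}[Rare components]\label{rare}
For $M,\kappa>0$ there is $m_*\in(0,1)$, depending only on $\nu$, $M$ and $\kappa$, with the following property. If $\gamma=(1-m)\sigma_0+m\sigma_1$ with $0<m\leq m_*$ and $\delta(\gamma)\leq Mm$, then
$$
\int_{\{m\rho_{\sigma_1}>\kappa^2\rho_{\sigma_0}\}}\rho_{\sigma_1}\,dx\leq\kappa^2\,.
$$
\end{lemma}

\begin{proof}
We run the flow from $\gamma$. Let $m_\infty=m\rho_{\sigma_1}(\xi)/\rho_\gamma(\xi)$ and $m_t=\E[m_\infty|\cF_t]$. This is a continuous martingale with values in $[0,1]$. It starts at $m$, and it converges to $m_\infty$ because $Y_t/t\to\xi$. By \eqref{eq:flow}, $\gamma_t$ is a mixture with weights $1-m_t$ and $m_t$ of the states obtained from $\sigma_0$ and $\sigma_1$ by the same formula. For this mixture $\chi_X=\eta(m_t)-\E[\eta(m_\infty)|\cF_t]$. Hence \eqref{eq:mix} and Lemma \ref{pos} give
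\begin{equation}\label{eq:label}
\delta(\gamma_t)\geq(1-\theta)\,\eta(m_t)-\E[\eta(m_\infty)|\cF_t]\,.
\end{equation}

For $0<y<\ln(1/m)$ let $A_y$ be the event that $m_t$ hits $e^{-y}$ in finite time. These events increase with $y$, and optional stopping shows that
$$
G(y):=m^{-1}\,\E[m_\infty;A_y]=m^{-1}e^{-y}\,\mathbb P(A_y)\leq1\,.
$$
We use \eqref{eq:stop} and \eqref{eq:label} at the hitting time. Since $\eta(e^{-y})\geq ye^{-y}$, we find
$$
M\geq(1-\theta)\,y\,G(y)-m^{-1}\,\E[\eta(m_\infty);A_y]\,.
$$
Let $0<y'<y$. For every real $z$ we have $\eta(x)\leq x\ln(e/x)\leq xz+e^{-z}$. Taking $z=y'$ on $A_{y'}$ and $z=y$ on $A_y\setminus A_{y'}$ gives
$$
m^{-1}\,\E[\eta(m_\infty);A_y]\leq y'G(y')+y\,\big(G(y)-G(y')\big)+2\,.
$$
Together, the last two inequalities say that
$$
(y-y')\,G(y')\leq\theta\,y\,G(y)+M+2\,.
$$
We choose $y=Ly'$ with $L=2/(1-\theta)>2$ and obtain
$$
G(y')\leq\frac{2\theta}{1+\theta}\,G(Ly')+\frac{2(M+2)}{Ly'}\,.
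$$
As long as $L^ny'<\ln(1/m)$, this can be iterated $n$ times, with the result
$$
G(y')\leq\Big(\frac{2\theta}{1+\theta}\Big)^n+\frac{2(M+2)}{y'}\,.
$$
Since $\theta<1$, we can fix $n$ and $y'$ such that the right side is at most $\kappa^2$ and $e^{-y'}\leq\kappa^2/(1+\kappa^2)$. We then take $m_*<\exp(-L^ny')$. If $m\rho_{\sigma_1}(\xi)>\kappa^2\rho_{\sigma_0}(\xi)$, then $m_\infty>e^{-y'}$, and so $A_{y'}$ occurs. The integral in the lemma is therefore at most $G(y')$.
\end{proof}

A state near $\omega\in\cM_\nu$ need not be a mixture of $\omega$ with a rare component, but it can be compared with one. Given $\gamma$ and $\omega$, we write
\begin{equation}\label{eq:uv}
\Gamma=(\sqrt\gamma-\sqrt\omega)^2\,,\quad \epsilon^2=\tr\Gamma\,,\quad
u=\sqrt{\rho_\gamma/\rho_\omega}-1\,,\quad v=\sqrt{\hat\rho_\gamma/\hat\rho_\omega}-1\,.
\end{equation}
Since $\sqrt{\rho_\gamma(x)}$ is the $L^2$ norm of the kernel $\sqrt\gamma\,(x,\cdot)$, the triangle inequality gives $u^2\rho_\omega\leq\rho_\Gamma$. The same holds in momentum space, so $\Delta(\gamma,\omega)^2\leq2\epsilon^2$. We also put $\phi(t)=t\ln t-t+1$, and note that $0\leq\phi(t)\leq(t-1)^2$.

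\begin{lemma}[No concentration]\label{noconc}
For $M,\kappa>0$ there is $\epsilon_*>0$, depending only on $\nu$, $M$ and $\kappa$, such that $0<\epsilon\leq\epsilon_*$ and $\delta(\gamma)\leq M\epsilon^2$ imply
$$
\int_{\{|u|>\kappa\}}u^2\rho_\omega\,dx\leq\kappa^2\epsilon^2\,,\qquad\int_{\{|v|>\kappa\}}v^2\hat\rho_\omega\,dp\leq\kappa^2\epsilon^2\,.
$$
\end{lemma}

\begin{proof}
Let $\epsilon<1$. The state $\gamma'=(1-\epsilon^2)\omega+\Gamma$ has finite energy, because $\Gamma\leq2\gamma+2\omega$. We claim that
\begin{equation}\label{eq:35}
\delta(\gamma')\leq\delta(\gamma)+35\,\epsilon^2\,.
\end{equation}
Given this, the first assertion follows from $u^2\rho_\omega\leq\rho_\Gamma$ and Lemma \ref{rare} with $m=\epsilon^2$, $\sigma_0=\omega$ and $\sigma_1=\Gamma/\epsilon^2$. The second follows as well, because the Fourier transform preserves $\delta$ and $\cM_\nu$.

For $s\geq1$ we have $\Gamma\leq(1+1/s)\gamma+(1+s)\omega$. With $t=(s+1)^2+1$ this gives
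$$
\gamma'-t\omega\leq(1+1/s)(\gamma-s^2\omega)\,,\qquad\text{and}\qquad(1+1/s)\,\frac{dt}t\leq\frac{2\,ds}s\,.
$$
By Lemma \ref{frenkel} it follows that
$$
\int_5^\infty\tr(\gamma'-t\omega)_+\,\frac{dt}t\leq\int_1^\infty\tr(\gamma-s^2\omega)_+\,\frac{2\,ds}s\leq D(\gamma\|\omega)\,.
$$
For $t\geq1$, both $\tr(\gamma'-t\omega)_+$ and $\tr(\omega-t\gamma')_+$ are at most $\epsilon^2$. A second use of Lemma \ref{frenkel} yields
$$
D(\gamma'\|\omega)\leq D(\gamma\|\omega)+(1+\ln5)\,\epsilon^2\,.
$$

For the densities we need the opposite comparison. Let $z=\sqrt{\rho_\Gamma/\rho_\omega}\geq|u|$. If $z\leq2$, then $\phi((1+u)^2)\leq u^2(2+u)^2\leq16z^2$. If $z>2$, then
$$
\phi((1+u)^2)\leq\phi((1+z)^2)\leq\phi(z^2)+2(2z+1)\ln(1+z)\leq\phi(1-\epsilon^2+z^2)+5z^2\,.
$$
Integrating against $\rho_\omega$ we obtain $D(\rho_\gamma\|\rho_\omega)\leq D(\rho_{\gamma'}\|\rho_\omega)+16\epsilon^2$, and likewise in momentum space. Now \eqref{eq:35} follows from \eqref{eq:rel}.
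\end{proof}

The last ingredient is the second variation at $\omega=\omega_\nu$. For $a\in L^2(\rho_\omega)$ let $a_n$ be its projection onto the Hermite polynomials of degree $n$. Norms and inner products of functions now refer to $L^2(\rho_\omega)$. Let $\cK$ be the space of real pairs $(a,b)$ with
$$
a_0=b_0=0\,,\qquad a_1=b_1=0\,,\qquad a_2=b_2\,.
$$
These are the pairs orthogonal to the constants and to the first variations of $(\ln\rho_\omega,\ln\hat\rho_\omega)$ along $\cM_\nu$.

\begin{lemma}[Spectral gap]\label{gap}
Let $Q(a,b)=\langle W,W\rangle_{\omega_\nu}$ with $W=a(X)+b(P)$. This form extends from bounded to square-integrable real pairs, with $0\leq Q(a,b)\leq2(\|a\|^2+\|b\|^2)$. On $\cK$, the maximum of $Q(a,b)/(\|a\|^2+\|b\|^2)$ is $\theta\lambda$.
\end{lemma}

\begin{proof}
The first assertion follows from $\langle W,W\rangle_\omega\leq\tr\omega W^2$. For $R\in\{X,P\}$, Wick's formula for the harmonic oscillator reads
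$$
\tr\omega^{1-s}e^{ik\cdot X}\omega^se^{ik'\cdot R}=\exp\Big(-\frac\nu2\,(|k|^2+|k'|^2)-\nu z\,k\cdot k'\Big)\,.
$$
Here $z=\cosh(r-2rs)/\cosh r$ if $R=X$, and $z=i\sinh(r-2rs)/\cosh r$ if $R=P$. By the generating function of the Hermite polynomials, this says that
$$
\tr\omega^{1-s}a(X)\,\omega^s\,b(R)=\sum_nz^n\int a_nb_n\,\rho_\omega\,dx
$$
for exponentials $a$ and $b$, and hence in general by density. Since $\omega$ commutes with the Fourier transform, we obtain
$$
Q(a,b)=\sum_n\Big(\alpha_n\big(\|a_n\|^2+\|b_n\|^2\big)+2\cos(n\pi/2)\,\beta_n\,\langle a_n,b_n\rangle\Big)\,,
$$
where
$$
\alpha_n=\frac1r\int_0^r\Big(\frac{\cosh y}{\cosh r}\Big)^ndy\,,\qquad\beta_n=\frac1r\int_0^r\Big(\frac{\sinh y}{\cosh r}\Big)^ndy\,.
$$
On $\cK$, the largest values of the quotient in degrees $2$, $3$ and $4$ are
$$
\alpha_2-\beta_2=1-T^2\,,\quad\alpha_3=\theta\Big(1-\frac{2T^2}3\Big)\,,\quad\alpha_4+\beta_4=\frac{\theta(1+T^2)}4+\frac{3(1-T^2)^2}4\,.
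$$
The first is at most the second by \eqref{eq:theta}, and $\alpha_n+\beta_n$ decreases with $n$. In view of \eqref{eq:lambda}, the maximum is $\theta\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
\emph{Step 1. The densities control the state.}
We apply \eqref{eq:mix} and Lemma \ref{pos} to $\sigma=(\gamma+\omega)/2$ with $\omega\in\cM_\nu$. This gives $\theta\chi\leq\delta(\gamma)/2+\chi_X+\chi_P$. On the one hand,
$$
\chi\geq\tfrac12\|\sqrt\gamma-\sqrt\sigma\|_2^2+\tfrac12\|\sqrt\omega-\sqrt\sigma\|_2^2\geq\tfrac14\|\sqrt\gamma-\sqrt\omega\|_2^2\,.
$$
On the other hand, $\phi(t)\leq(t-1)^2$ implies
$$
\chi_X\leq\int\frac{(\rho_\gamma-\rho_\omega)^2}{2(\rho_\gamma+\rho_\omega)}\,dx\leq\int\big(\sqrt{\rho_\gamma}-\sqrt{\rho_\omega}\big)^2dx\,,
$$
and similarly for $\chi_P$. Therefore
\begin{equation}\label{eq:state}
\theta\,\|\sqrt\gamma-\sqrt\omega\|_2^2\leq2\,\delta(\gamma)+4\,\Delta(\gamma,\omega)^2\,.
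\end{equation}

\emph{Step 2. The local estimate.}
Write $\Delta=\Delta(\gamma)$. To prove the inequality in (b) we may assume that $0<\Delta\leq1$ and $\delta(\gamma)\leq\Lambda\Delta^2$. If the means or the covariance of $\omega\in\cM_\nu$ leave every compact set, then along a subsequence $\sqrt{\rho_\omega}$ or $\sqrt{\hat\rho_\omega}$ tends weakly to zero, and so $\liminf\Delta(\gamma,\omega)^2\geq2$. Hence the infimum defining $\Delta$ is attained. By \eqref{eq:sym} we may assume that it is attained at $\omega=\omega_\nu$.

In the notation \eqref{eq:uv} we have $\|u\|^2+\|v\|^2=\Delta^2$. Minimality and the normalization of the densities give
\begin{equation}\label{eq:orth}
(u-u_0,v-v_0)\in\cK\,,\qquad u_0=-\tfrac12\|u\|^2\,,\qquad v_0=-\tfrac12\|v\|^2\,.
\end{equation}
By \eqref{eq:state}, $\Delta^2/2\leq\epsilon^2\leq C\Delta^2$. Let $0<\kappa<1/2$. If $\Delta$ is small enough, depending only on $\nu$ and $\kappa$, then $\Delta\leq\kappa$ and Lemma \ref{noconc} applies with $M=2\Lambda$. Thus $a=u\,1_{\{|u|\leq\kappa\}}$ and $b=v\,1_{\{|v|\leq\kappa\}}$ satisfy
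\begin{equation}\label{eq:trunc}
\|u-a\|+\|v-b\|\leq C\kappa\Delta\,.
\end{equation}
In the rest of this step, $o(1)$ denotes a quantity bounded by a function of $\nu$ and $\kappa$ alone that tends to zero as $\kappa\to0$.

We apply \eqref{eq:mix} and Lemma \ref{pos} to $\sigma=(1-\kappa)\omega+\kappa\gamma$. Since $\chi\geq\kappa D(\gamma\|\sigma)$,
\begin{equation}\label{eq:local}
\delta(\gamma)\geq\theta D(\gamma\|\sigma)-\kappa^{-1}(\chi_X+\chi_P)\,.
\end{equation}
Here $\kappa^{-1}\chi_X=\int j((1+u)^2)\rho_\omega\,dx$ with $j(t)=\phi(t)-\kappa^{-1}\phi(1+\kappa(t-1))$. We have $j\leq\phi$, $j(1)=0$ and $j'\leq\ln(1/\kappa)$. Hence $j((1+u)^2)$ is at most $(2+C\kappa)u^2$ where $|u|\leq\kappa$, and at most $(9+3\ln(1/\kappa))u^2$ everywhere. The same holds for $v$, and \eqref{eq:trunc} gives
\begin{equation}\label{eq:classical}
\kappa^{-1}(\chi_X+\chi_P)\leq(2+o(1))\,\Delta^2\,.
\end{equation}

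To bound $D(\gamma\|\sigma)$ from below we use $W=a(X)+b(P)$, for which $\|W\|\leq2\kappa$. By \eqref{eq:trunc},
$$
\tr(\gamma-\sigma)W=(1-\kappa)\int\big((2+a)a^2+(2+b)b^2\big)\rho_\omega\,dx=(2+o(1))\,\Delta^2\,.
$$
Let $A=(1+\kappa)\omega$ and $B=A+2\kappa\Gamma$. Since $\gamma\leq2\omega+2\Gamma$, we have $\sigma\leq B$. Moreover,
$$
\tr\sigma W^2\leq\tr BW^2\leq C\Delta^2\,,\qquad\|W\|^2\tr(B-A)\leq C\kappa^3\Delta^2\,.
$$
By \eqref{eq:orth} and \eqref{eq:trunc}, the pair $(a,b)$ is within $C\kappa\Delta$ of an element of $\cK$ of norm at most $\Delta$. Hence \eqref{eq:compare} and Lemma \ref{gap} yield
$$
\langle W,W\rangle_\sigma\leq\langle W,W\rangle_B\leq(1+\kappa)\,Q(a,b)+C\Delta^2\int_0^1\kappa^{3s}\,ds\leq(\theta\lambda+o(1))\,\Delta^2\,.
$$
We now use the Gibbs principle and \eqref{eq:taylor} for the operator $\alpha W$ with $\alpha=2/(\theta\lambda)$, and find
$$
D(\gamma\|\sigma)\geq\alpha\tr(\gamma-\sigma)W-\frac{\alpha^2}2\langle W,W\rangle_\sigma-C\kappa\Delta^2\geq\Big(\frac2{\theta\lambda}-o(1)\Big)\Delta^2\,.
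$$
With \eqref{eq:local} and \eqref{eq:classical} this gives $\delta(\gamma)\geq(\Lambda-o(1))\Delta^2$. Choosing first $\kappa$ and then $\Delta_0$ small proves the inequality in (b).

\emph{Step 3. The global estimate.}
Let $\Delta_0\leq1$ be the number from Step 2 for $\Lambda'=T^2$. If $\Delta(\gamma)>\Delta_0$, let $\tau$ be the first time at which $\Delta(\gamma_t)=\Delta_0$. The function $\Delta$ is continuous in trace norm, so $0<\tau<\infty$ almost surely by Lemma \ref{flow}. By \eqref{eq:stop} and Step 2,
$$
\delta(\gamma)\geq\E\,\delta(\gamma_\tau)\geq T^2\Delta_0^2\,.
$$
Since always $\Delta(\gamma)^2\leq4$, we have $\delta(\gamma)\geq\frac14T^2\Delta_0^2\,\Delta(\gamma)^2$ in all cases. By \eqref{eq:state}, part (a) holds with $c(\nu)=\theta T^2\Delta_0^2/18$.

\emph{Step 4. Infinite energy.}
Let $\gamma$ be any admissible state with $H(\gamma)<\infty$. The functions $\Psi_n=e^{-|X|^2/n}e^{-|P|^2/n}\Psi$ converge to $\Psi$ in $L^2$. After normalization they represent states $\gamma_n$ of finite energy, and $\gamma_n\to\gamma$ in trace norm. If $k_n$ is the heat kernel at time $1/n$, then
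$$
|\Psi_n|\leq k_n*|\Psi|\,,\qquad|\hat\Psi_n|\leq k_n*|\hat\Psi|\,.
$$
The function $\Phi(t)=t^2(2+\ln_+(1/t))$ is convex and increasing, and $\Phi(|\Psi|)$ is integrable because $h(\rho_\gamma)$ is finite. By Jensen's inequality,
$$
-|\Psi_n|^2\ln|\Psi_n|^2\leq2\,\Phi(|\Psi_n|)\leq2\,k_n*\Phi(|\Psi|)\,.
$$
The right side converges in $L^1$, so Fatou's lemma gives $\limsup h(\rho_{\gamma_n})\leq h(\rho_\gamma)$. The same holds in momentum space, and $S$ is lower semicontinuous. Hence $\limsup\delta(\gamma_n)\leq\delta(\gamma)$. Both distances are continuous in trace norm, so (a) and the inequality in (b), with $\Delta_0$ halved, extend to $\gamma$.

\emph{Step 5. Optimality of $\Lambda$.}
Let $\omega=\omega_\nu$. Since $\cK$ has finite codimension, bounded pairs are dense in it. Take a bounded pair $(a,b)\in\cK$ with $\|a\|^2+\|b\|^2=1$ and $Q(a,b)=\theta\lambda'$, where $\lambda'$ is close to $\lambda$. Let $W=a(X)+b(P)$, let $\sigma_s$ be the state proportional to $e^{\ln\omega+sW}$, and let $s\downarrow0$. By the Dyson series,
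$$
z:=\tr\sigma_sW=s\theta\lambda'+O(s^2)\,,\qquad\theta D(\sigma_s\|\omega)=\frac{z^2}{2\lambda'}+O(s^3)\,.
$$
The classical Gibbs principle with the functions $za$ and $zb$ shows that the last two relative entropies in \eqref{eq:rel} add up to at least $z^2/2+O(s^3)$. Thus
$$
\delta(\sigma_s)\leq\tfrac12\,(1/\lambda'-1)\,z^2+O(s^3)\,.
$$
Since $\Delta(\sigma_s,\omega)^2\leq2D(\sigma_s\|\omega)$, the means and the covariance of a state $\omega'$ attaining $\Delta(\sigma_s)$ differ from those of $\omega$ by $O(s)$. As $(a,b)\in\cK$, it follows that $\tr\omega'W=O(s^2)$. The Schwarz inequality now gives
$$
z+O(s^2)=\tr(\sigma_s-\omega')W\leq(2+O(s))\,\Delta(\sigma_s)\,.
$$
Therefore $\limsup_{s\downarrow0}\delta(\sigma_s)/\Delta(\sigma_s)^2\leq2/\lambda'-2$, which is arbitrarily close to $\Lambda$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{FlHaMu}

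\bibitem[Be]{Be} W. Beckner, \textit{Inequalities in Fourier analysis}. Ann. of Math. (2) \textbf{102} (1975), 159--182.
\bibitem[Bel]{Bel} V. P. Belavkin, \textit{Quantum stochastic calculus and quantum nonlinear filtering}. J. Multivariate Anal. \textbf{42} (1992), 171--201.
\bibitem[BCCRR]{BCCRR} M. Berta, M. Christandl, R. Colbeck, J. M. Renes, R. Renner, \textit{The uncertainty principle in the presence of quantum memory}. Nature Phys. \textbf{6} (2010), 659--662.
\bibitem[BiMy]{BiMy} I. Bia{\l}ynicki-Birula, J. Mycielski, \textit{Uncertainty relations for information entropy in wave mechanics}. Comm. Math. Phys. \textbf{44} (1975), 129--132.
\bibitem[BiEg]{BiEg} G. Bianchi, H. Egnell, \textit{A note on the Sobolev inequality}. J. Funct. Anal. \textbf{100} (1991), 18--24.
\bibitem[BiKoSo]{BiKoSo} M. Sh. Birman, L. S. Koplienko, M. Z. Solomyak, \textit{Estimates of the spectrum of a difference of fractional powers of selfadjoint operators}. Izv. Vyssh. Uchebn. Zaved. Mat. (1975), no. 3, 3--10.
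\bibitem[Ca]{Ca} E. A. Carlen, \textit{Superadditivity of Fisher's information and logarithmic Sobolev inequalities}. J. Funct. Anal. \textbf{101} (1991), 194--211.
\bibitem[CaLi]{CaLi} E. A. Carlen, E. H. Lieb, \textit{Remainder terms for some quantum entropy inequalities}. J. Math. Phys. \textbf{55} (2014), 042201.
\bibitem[DP]{DP} G. De Palma, \textit{The Wehrl entropy has Gaussian optimizers}. Lett. Math. Phys. \textbf{108} (2018), 97--116.
\bibitem[DPTr]{DPTr} G. De Palma, D. Trevisan, \textit{The generalized strong subadditivity of the von Neumann entropy for bosonic quantum systems}. arXiv:2105.05627.
\bibitem[DEFFL]{DEFFL} J. Dolbeault, M. J. Esteban, A. Figalli, R. L. Frank, M. Loss, \textit{Sharp stability for Sobolev and log-Sobolev inequalities, with optimal dimensional dependence}. arXiv:2209.08651.
\bibitem[El]{El} R. Eldan, \textit{Thin shell implies spectral gap up to polylog via a stochastic localization scheme}. Geom. Funct. Anal. \textbf{23} (2013), 532--569.
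\bibitem[FlHaMu]{FlHaMu} S. Floerchinger, T. Haas, H. M\"uller-Groeling, \textit{Wehrl entropy, entropic uncertainty relations and entanglement}. arXiv:2103.07229.
\bibitem[FrLi]{FrLi} R. L. Frank, E. H. Lieb, \textit{Entropy and the uncertainty principle}. Ann. Henri Poincar\'e \textbf{13} (2012), 1711--1717.
\bibitem[FrLi2]{FrLi2} R. L. Frank, E. H. Lieb, \textit{Extended quantum conditional entropy and quantum uncertainty inequalities}. Comm. Math. Phys. \textbf{323} (2013), 487--495.
\bibitem[Fre]{Fre} P. E. Frenkel, \textit{Integral formula for quantum relative entropy implies data processing inequality}. Quantum \textbf{7} (2023), 1102.
\bibitem[GeNa]{GeNa} Y. Geng, C. Nair, \textit{The capacity region of the two-receiver Gaussian vector broadcast channel with private and common messages}. IEEE Trans. Inform. Theory \textbf{60} (2014), 2087--2104.
\bibitem[HiTo]{HiTo} C. Hirche, M. Tomamichel, \textit{Quantum R\'enyi and $f$-divergences from integral representations}. Comm. Math. Phys. \textbf{405} (2024), 208.
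\bibitem[Hi]{Hi} I. I. Hirschman Jr., \textit{A note on entropy}. Amer. J. Math. \textbf{79} (1957), 152--156.
\bibitem[Ho]{Ho} A. S. Holevo, \textit{Quantum systems, channels, information}. Second edition. De Gruyter, Berlin, 2019.
\bibitem[Je]{Je} A. Jen\v{c}ov\'a, \textit{Recoverability of quantum channels via hypothesis testing}. Lett. Math. Phys. \textbf{114} (2024), 31.
\bibitem[Li]{Li} E. H. Lieb, \textit{Gaussian kernels have only Gaussian maximizers}. Invent. Math. \textbf{102} (1990), 179--208.
\bibitem[LiTh]{LiTh} E. H. Lieb, W. Thirring, \textit{Inequalities for the moments of the eigenvalues of the Schr\"odinger Hamiltonian and their relation to Sobolev inequalities}. In: Studies in Mathematical Physics, 269--303, Princeton University Press, Princeton, 1976.
\bibitem[OhPe]{OhPe} M. Ohya, D. Petz, \textit{Quantum entropy and its use}. Springer, Berlin, 1993.
\bibitem[RaKoTo]{RaKoTo} G. Rabelo-Soares, Y. Kovchegov, G. Torrieri, \textit{Gibbsian entropy for general Wigner distributions}. Preprint (2026), arXiv:2611.09839.
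\bibitem[RoSc]{RoSc} A. F. Rotundo, R. Schwonnek, \textit{Entropic uncertainty principle for mixed states}. Phys. Rev. Research \textbf{6} (2024), 033043.
\bibitem[Ru]{Ru} M. Rumin, \textit{Balanced distribution-energy inequalities and related entropy bounds}. Duke Math. J. \textbf{160} (2011), 567--597.
\bibitem[Sc]{Sc} R. Schwonnek, \textit{Additivity of entropic uncertainty relations}. Quantum \textbf{2} (2018), 59.

\end{thebibliography}

\end{document}
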